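\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cost}{cost}

\title{Thickness and triangulation packing in random graphs\\ with an application to complete graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The thickness $\theta$ of a graph is the least number of planar subgraphs that cover its edges. By Euler's formula, a graph with $n$ vertices and $m$ edges has $\theta\ge\lceil m/(3n-6)\rceil$. We prove that equality holds for almost all graphs. More precisely, if $p\ge n^{-1/3+\eps}$, then with high probability the random graph $\sG(n,p)$ has thickness exactly $\lceil m/(3n-6)\rceil$ and contains $\lfloor m/(3n-6)\rfloor$ edge-disjoint spanning triangulations. The exponent $1/3$ is best possible, since we also show that $\theta\sim\frac{np}{2}\max\{\frac13,\frac{\log(1/p)}{\log n}\}$ whenever $np\to\infty$. The exact result extends to the random graph process, to dense quasirandom graphs and to every closed surface. In particular, it gives the thickness of $K_n$ on any fixed surface for all large $n$.
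\end{abstract}

\section{Introduction}

\paragraph{Thickness and Euler's bound:}
The thickness $\theta(G)$ of a graph $G$, introduced by Tutte~\cite{Tutte}, is the least number of planar graphs whose union is $G$. It is one of the classical measures of non-planarity, and it models the number of layers needed to lay out a circuit without crossings. A planar graph on $n\ge3$ vertices has at most $3n-6$ edges, with equality only for triangulations. So a graph with $m$ edges has thickness at least $\lceil m/(3n-6)\rceil$, and at most $\lfloor m/(3n-6)\rfloor$ edge-disjoint spanning triangulations. The first bound is attained by $K_n$ for $n\ne9,10$~\cite{BH,AG}. However, computing the thickness is NP-hard~\cite{Mansfield}, and the known exact values come mostly from explicit constructions for very symmetric graphs. Mutzel, Odenthal and Scharbrodt~\cite{MOS} survey the subject.

\paragraph{Thickness on other surfaces:}
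One may replace the plane by any closed surface. Beineke~\cite{Beineke} studied the resulting parameter for complete graphs, and determined it for the projective plane, the torus and the double torus. His constructions are specific to the surface, and we know of no formula that covers all surfaces.

\paragraph{Thickness of a random graph:}
Cooper~\cite{Cooper} considered the thickness of $\sG(n,p)$ in 1992. He showed that for suitably small $p$ it is approximately $np/2$, and so is close to the arboricity, which is the number of forests needed to cover the graph. Gao, P\'erez-Gim\'enez and Sato~\cite{GPS} proved that the arboricity is a.a.s.\footnote{An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.}\ at most $\lceil m/(n-1)\rceil+1$ whenever $np\to\infty$. Together with Euler's bound, this places the thickness between about $np/6$ and $np/2$. For constant $p$, the approximate decomposition theorem of Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT} implies that the lower value is asymptotically correct. As far as we know, the transition between the two values has not been described, and the exact thickness was unknown even for $p=1/2$.

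\paragraph{Outline of our contribution:}
We settle both questions. For $p\ge n^{-1/3+\eps}$, we show that a.a.s.\ both bounds from Euler's formula are attained, on every fixed surface (see \textbf{Theorem~\ref{thm:main}}). For all $p$ with $np\to\infty$ we find the asymptotic thickness, which is $\alpha np/2$ when $p=n^{-\alpha}$ and $1/3\le\alpha<1$ (see \textbf{Theorem~\ref{thm:all}}). The exact result holds at every step of the random graph process in the corresponding range (see \textbf{Theorem~\ref{thm:process}}). It also holds for all large dense quasirandom graphs (see \textbf{Theorem~\ref{thm:dense}}), and this solves the problem studied by Beineke for every surface and all large $n$ (see \textbf{Corollary~\ref{cor:Kn}}).

To prove the exact result, we treat a decomposition into $k$ spanning triangulations as an exact cover problem. Every edge must be used once, and so must every pair formed by a vertex and one of the $k$ triangulations. Deleting any edge of $K_5$ leaves a triangulation. From this fact we build a bounded configuration that can either absorb or ignore one prescribed pair together with three prescribed edges. The configuration is sparse enough to be abundant for $p\ge n^{-1/3+\eps}$. We need $\Theta(m)$ of these configurations, and we spread them so evenly that a single hypergraph matching finds almost all of them and also covers almost all of the remaining graph.

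\paragraph{Related work:}
Bollob\'as and Frieze~\cite{BF} located the threshold for a single spanning planar triangulation up to a logarithmic factor, and a theorem of Riordan~\cite{Riordan} shows that it has order $n^{-1/3}$. Vakhrushev and Zhukovskii~\cite{VZ} recently extended this to triangulations of polygons. Our proof is an instance of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and it uses the templates of Montgomery~\cite{Montgomery}. The scheme of covering the leftover of an approximate decomposition from a reserve, and then absorbing the rest of the reserve, comes from design theory~\cite{Keevash,DP}. The rooted subgraph counts that we use go back to Spencer~\cite{Spencer}.

\section{Main results}\label{sec:results}

All graphs are simple. In $\sG(n,p)$, each pair of vertices from $[n]$ is an edge with probability $p=p(n)$, independently of the others. Asymptotic notation refers to $n\to\infty$, and $x\sim y$ means $x=(1+o(1))y$.

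Fix a closed surface $\Sigma$ of Euler genus $g$. A graph on $n\ge3$ vertices that embeds in $\Sigma$ has at most $3n-6+3g$ edges, and a triangulation of $\Sigma$ has exactly this many. Let $\theta_\Sigma(G)$ be the least number of graphs embeddable in $\Sigma$ whose union is $G$. Let $T_\Sigma(G)$ be the largest number of edge-disjoint spanning subgraphs of $G$ that triangulate $\Sigma$. For the sphere, $g=0$ and $\theta_\Sigma=\theta$. We call a graph with $n$ vertices and $m$ edges \emph{$\Sigma$-tight} if
\[
\theta_\Sigma(G)=\left\lceil\frac{m}{3n-6+3g}\right\rceil
\qquad\text{and}\qquad
T_\Sigma(G)=\left\lfloor\frac{m}{3n-6+3g}\right\rfloor .
\]

\begin{thm}\label{thm:main}
Let $\eps>0$ be a constant. If $n^{-1/3+\eps}\le p\le1$, then a.a.s.\ $\sG(n,p)$ is $\Sigma$-tight.
\end{thm}

\begin{thm}\label{thm:all}
If $np\to\infty$, then a.a.s.
\[
\theta_\Sigma(\sG(n,p))\sim\frac{np}{2}\,\max\left\{\frac13,\frac{\log(1/p)}{\log n}\right\}.
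\]
\end{thm}

\paragraph{Remark:} For $p=n^{-\alpha}$ with $1/3<\alpha<1$, the thickness exceeds Euler's bound by a factor tending to $3\alpha$. Hence the exponent in Theorem~\ref{thm:main} is optimal. We do not determine whether the factor $n^\eps$ can be replaced by a smaller function.

\medskip
Let $G_0,G_1,\ldots,G_{\binom n2}$ be the random graph process, in which $G_m$ consists of the first $m$ edges in a uniformly random ordering of the edges of $K_n$.

\begin{thm}\label{thm:process}
Let $\eps>0$ be a constant. A.a.s.\ $G_m$ is $\Sigma$-tight simultaneously for all $m\ge n^{5/3+\eps}$.
\end{thm}

\paragraph{Remark:} In particular, $G_m$ decomposes into spanning planar triangulations every time that $m$ reaches a multiple of $3n-6$ in this range.

\begin{thm}\label{thm:dense}
For every $p_0>0$ there are $\eta>0$, $K$ and $n_0$, depending also on $\Sigma$, with the following property. Let $G$ have $n\ge n_0$ vertices and $p\binom n2$ edges, where $p\ge p_0$. If every set of $j\le K$ vertices has $(1\pm\eta)p^jn$ common neighbours, then $G$ is $\Sigma$-tight.
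\end{thm}

\begin{cor}\label{cor:Kn}
For every closed surface $\Sigma$ of Euler genus $g$ and all sufficiently large $n$,
\[
\theta_\Sigma(K_n)=\left\lceil\frac{n(n-1)}{6(n-2+g)}\right\rceil .
\]
\end{cor}

Section~\ref{sec:tools} states two deterministic results (Propositions~\ref{prop:exact} and~\ref{prop:approx}) and collects the tools for their proofs. Section~\ref{sec:random} contains the probabilistic estimates. The two propositions are proved in Sections~\ref{sec:exact} and~\ref{sec:approx}, and the theorems are deduced in Section~\ref{sec:theorems}.

\section{Deterministic tools}\label{sec:tools}

Let $F$ be a graph, let $a\ge1$, and write $e(U)$ for the number of edges inside $U\subseteq V(F)$. We say that $F$ is \emph{$a$-sparse} if
\[
e(U)\le a(|U|-2)+1\qquad\text{whenever }|U|\ge2,
\]
and that $F$ is \emph{$a$-safe over} $R\subseteq V(F)$ if
\[
e(R\cup S)-e(R)\le a|S|\qquad\text{for all }S\subseteq V(F)\setminus R.
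\]
An $a$-sparse graph is $a$-safe over the empty set, over any vertex, and over the two ends of any edge. A \emph{placement} of $R$ in a graph $G$ is an injection $\rho:R\to V(G)$. An \emph{extension} of $\rho$ is an injection $V(F)\to V(G)$ that agrees with $\rho$ and maps every edge of $F$ not inside $R$ to an edge of $G$.

Let $G=G(n)$ be a graph on $[n]$ with $m=p\binom n2>0$ edges, defined for infinitely many $n$. We call $G$ \emph{$a$-typical} if there is a constant $0<c<1$ for which the following holds. Let $F$ be any fixed graph that is $a$-safe over $R$, with $v$ vertices outside $R$ and $e$ edges not inside $R$. Then, uniformly over all placements $\rho$,
\begin{itemize}
\item[(a)] the number of extensions of $\rho$ is $(1+o(1))n^vp^e$; and
\item[(b)] each vertex outside $\rho(R)$ is used by an $O(n^{-c})$ proportion of them.
\end{itemize}
Taking $F$ to be an edge shows that all degrees are $(1+o(1))np$ and that $np=\Omega(n^c)$.

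\begin{prop}\label{prop:exact}
If $G$ is $a$-typical for some $a>3$, then eventually $G$ is $\Sigma$-tight.
\end{prop}

\begin{prop}\label{prop:approx}
If $G$ is $a$-typical for some $1<a<3$, then $\theta(G)\le(1+o(1))\,m/(an)$.
\end{prop}

\subsection{Sparse building blocks}\label{sec:blocks}

Fix $a>3$ and an integer $\ell$ with $(a-3)\lfloor\ell/3\rfloor\ge6$. A \emph{tube} is a graph on $z_1,\ldots,z_t$, with $t\ge\ell+6$, in which $z_iz_j$ is an edge when $1\le|i-j|\le3$. Its \emph{ends} are the triangles on the first three and on the last three vertices, and its other vertices are \emph{inner}. A tube triangulates the sphere, and both ends are faces. A \emph{chain} of length $t$ from $f_0$ to $f_t$ has pairwise disjoint edges $f_0,\ldots,f_t$ and further vertices $z_1,\ldots,z_t$, and is the union of the copies of $K_5$ on $f_{j-1}\cup f_j\cup\{z_j\}$ for $1\le j\le t$.

To \emph{attach} a pair $(J,R)$ to a graph $F_0$, we identify $R\subseteq V(J)$ with distinct vertices of $F_0$ in such a way that the edges of $J[R]$ are already present, and we add the rest of $J$.

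\begin{lem}\label{lem:attach}
There is a triangulation $J_\Sigma$ of $\Sigma$ such that the following holds. Let $F$ be obtained from an $a$-sparse graph $F_0$ by repeatedly attaching pairs of these kinds:
\begin{itemize}
\item[(i)] a complete graph on at most four vertices, with $R$ consisting of all vertices but one;
\item[(ii)] $K_5$, with $R$ the ends of an edge;
\item[(iii)] a tube, with $R$ the union of its ends;
\item[(iv)] a chain of length $\ell$, with $R=f_0\cup f_\ell$;
\item[(v)] $J_\Sigma$, with $R=\emptyset$.
\end{itemize}
Then $F$ is $a$-sparse, and it is $a$-safe over $V(F_0)$.
\end{lem}

\begin{proof}
Suppose that we attach a graph $J$ that is $a$-sparse and $a$-safe over $R$. The result is safe over the old vertices, and safety is preserved under repeated attachments by adding up the inequalities. To check sparsity, let $U$ consist of a set $U_0$ of old vertices and a set $S$ of new ones. If $|U_0|\ge2$, then $e(U)\le e(U_0)+a|S|\le a(|U|-2)+1$. If $|U_0|\le1$, then $U$ induces a subgraph of $J$, possibly with an extra isolated vertex, and the same bound holds. This argument works for every $a\ge1$. So it suffices to show that each listed pair is sparse and safe.

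Pairs (i) and (ii) are $3$-sparse and $3$-safe. It follows that tubes and chains are $3$-sparse, and $3$-safe over either one of their ends. Let $S\subseteq V(J)\setminus R$. Suppose that $S$ misses three consecutive inner vertices in case (iii), or misses some $f_j$ with $0<j<\ell$ in case (iv). Then $R\cup S$ splits into two parts with no edges between them, each containing one end, so $e(R\cup S)-e(R)\le3|S|$. Otherwise $|S|\ge\lfloor\ell/3\rfloor$. Planarity in case (iii), and $3$-sparsity in case (iv), then give $e(R\cup S)-e(R)\le3|S|+6\le a|S|$.

For (v), choose $N\ge3$ with $(a-3)(N-2)\ge3g$. Subdivide a triangulation of $\Sigma$ barycentrically until every connected subgraph on at most $N$ vertices lies in a disc. Sets of at most $N$ vertices then induce planar graphs, and larger sets satisfy $e(U)\le3(|U|-2)+3g\le a(|U|-2)$.
\end{proof}

\subsection{Matchings}

We use the following two known results.

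\begin{thm}[Montgomery {\cite[Lemma 2.8]{Montgomery}}]\label{thm:template}
For all large $r$ there is a bipartite graph of maximum degree at most $40$, with classes $X$ and $Y\cup Z$ where $|X|=3r$ and $|Y|=|Z|=2r$, that has a perfect matching between $X$ and $Y\cup Z'$ for every $Z'\subseteq Z$ of size $r$.
\end{thm}

\begin{thm}[Ehard, Glock and Joos {\cite[Theorem 1.2]{EGJ}}]\label{thm:EGJ}
Let $0<\delta<1$, $t\ge2$ and $\zeta=\delta/(50t^2)$, and let $\Delta$ be sufficiently large. Let $\cH$ be a $t$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1-\delta}$, and at most $\exp(\Delta^{\zeta^2})$ edges. Consider at most $\exp(\Delta^{\zeta^2})$ functions $f\ge0$ on its edges, each with $\sum_{E\in\cH}f(E)\ge\Delta^{1+\delta}\max f$. Then some matching $M$ satisfies $\sum_{E\in M}f(E)=(1\pm\Delta^{-\zeta})\Delta^{-1}\sum_{E\in\cH}f(E)$ for all these $f$.
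\end{thm}

In the next two lemmas, $K\in\mathbb N$ and $0<c<1$ are constants, and all estimates are uniform.

\begin{lem}\label{lem:nibble}
Let $\cH$ be a family of at most $n^K$ non-empty sets of size at most $K$, with repetitions allowed and with weights $w\ge0$. Suppose that the sets containing any one point have total weight at most $1+o(1)$, and those containing any two given points have total weight $O(n^{-c})$. Let $\cF$ consist of at most $n^K$ functions $f\ge0$ on $\cH$, with $\max f=O(n^{-c})$ and $\sum_Ew(E)f(E)=O(1)$. Then there is a subfamily $M$ of pairwise disjoint sets such that
\[
\sum_{E\in M}f(E)=\sum_{E\in\cH}w(E)f(E)+o(1)\qquad\text{for all }f\in\cF.
\]
\end{lem}

\begin{proof}
Rescale so that the weight at each point is at most $1$, and include the zero function in $\cF$. Put $\Delta=n^{K+1}$. Replace each set $E$ by $\lfloor\Delta w(E)\rfloor$ copies, each padded with its own new points to size $K+1$. The rounding changes each weighted sum by $o(1)$. Add $\Delta\lceil n^c\rceil$ isolated edges, and give every function the value $1/\lceil n^c\rceil$ on each of them. Every function now has sum at least $\Delta$, so Theorem~\ref{thm:EGJ} applies with $\delta=c/(2K+2)$. Subtracting the conclusion for the extended zero function from that for $f$ gives the result.
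\end{proof}

\begin{lem}\label{lem:greedy}
Fix $0<\eta\le1/(10K)$. For each $d$ in a set of size at most $n^K$, let $\xi_d$ be a random object with an associated set $\cost(\xi_d)$ of at most $K$ points. Suppose that, for every point $x$,
\[
\max_d\pr(x\in\cost(\xi_d))=O(n^{-c})\qquad\text{and}\qquad\sum_d\pr(x\in\cost(\xi_d))\le\eta.
\]
Let $\cF$ consist of at most $n^K$ functions $f\ge0$ with $\max f=O(n^{-c})$ and $\sum_d\ex f(\xi_d)\le\eta$. Then eventually one can choose an outcome of each $\xi_d$ so that the costs are pairwise disjoint and each $f\in\cF$ has sum at most $5\eta$ over the chosen outcomes.
\end{lem}

\begin{proof}
For each $d$, add to $\cF$ the function $f_d(\xi)=K^{-1}\sum_{x\in\cost(\xi)}\pr(x\in\cost(\xi_d))$, which satisfies the same bounds. Sample the $\xi_d$ in turn, each conditioned on its cost avoiding all earlier costs, and stop if the running sum of some function exceeds $5\eta$. Until then, the bound for $f_d$ shows that we condition on an event of probability at least $1-5K\eta\ge1/2$.

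Let $B=O(n^{-c})$ bound all the functions. Since $e^t\le1+2t$ on $[0,1]$, step $d$ multiplies the expectation of $\exp(\text{running sum of }f/B)$ by at most $\exp(4\ex f(\xi_d)/B)$. By Markov's inequality, $f$ stops the process with probability at most $e^{-\eta/B}$. A union bound over the functions finishes the proof.
\end{proof}

\section{Properties of random graphs, partitions and permutations}\label{sec:random}

\subsection{Extension counts}

\begin{thm}[Kim and Vu~\cite{KV}]\label{thm:KV}
Let $Y$ be a multilinear polynomial of fixed degree $e\ge1$, with non-negative coefficients, in $N$ independent indicator variables. Let $E'$ be the largest expectation of a partial derivative of $Y$ of order at least one, and let $E=\max\{\ex Y,E'\}$. Then there is a constant $C_e$ such that, for $\lambda>1$,
\[
\pr\big(|Y-\ex Y|>C_e\lambda^e\sqrt{EE'}\big)=O\big(N^{e-1}\exp(-\lambda)\big).
\]
\end{thm}

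\begin{lem}\label{lem:typical}
Let $a\ge1$ and $0<\eps<1$ be constants. There are families $\mathcal G_n$ of graphs on $[n]$ such that every sequence of graphs taken from them is $a$-typical, and a.a.s.\ $G_m\in\mathcal G_n$ for all $m=p\binom n2$ with $np^a\ge n^\eps$.
\end{lem}

\begin{proof}
Let $F$, $R$, $\rho$, $v$ and $e$ be as in the definition. We may assume that $e\ge1$. Let $Y$ count the extensions of $\rho$ in $\sG(n,p)$, and put $\mu=n^vp^e$, so that $\ex Y=(1+O(1/n))\mu$. Suppose that we prescribe the images of $j\ge1$ edges of $F$ not inside $R$, and let $S\ne\emptyset$ be the set of their ends outside $R$. Then $j\le a|S|$, so the contribution to the corresponding expected derivative is
\[
O(n^{v-|S|}p^{e-j})=O\big(\mu(np^a)^{-|S|}\big)=O(\mu n^{-\eps}).
\]
Theorem~\ref{thm:KV} with $\lambda=\log^2n$ gives $Y=(1\pm n^{-\eps/3})\mu$ with probability $1-n^{-\omega(1)}$. The same estimate holds for the extensions that avoid a given vertex, so at most $2n^{-\eps/3}\mu$ extensions use that vertex.

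The graph $\sG(n,p)$ has exactly $m$ edges with probability at least $n^{-2}$. Hence, for each fixed $F$, these estimates hold a.a.s.\ in $G_m$ for all $m$ in the range, all placements and all vertices. If $K(n)\to\infty$ slowly enough, they hold a.a.s.\ for all $F$ of order at most $K(n)$ at once. Let $\mathcal G_n$ consist of the graphs that satisfy them.
\end{proof}

\subsection{Patterns and random partitions}\label{sec:patterns}

Let $G$ be $a$-typical, and take a set of $k=\Theta(np)$ \emph{colours}. A \emph{slot} is a pair $vi$ formed by a vertex and a colour. An \emph{element} is an edge of $G$ or a slot, and these are the two \emph{kinds} of element. The elements are the edges of an auxiliary graph $\Gamma$ on the vertices and the colours.

A \emph{pattern} is a fixed graph $P$ with \emph{ordinary vertices} and \emph{colour vertices}, in which no two colour vertices are adjacent. Its \emph{base} is the subgraph induced by the ordinary vertices. We call $P$ \emph{safe over} $R\subseteq V(P)$ if its base is $a$-safe over the ordinary vertices of $R$. Placements and extensions are now taken in $\Gamma$, with ordinary vertices sent to vertices and colour vertices sent to colours. A \emph{copy} is an extension of the empty placement.

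Suppose that $P$ is safe over $R$, that it has $v$ ordinary vertices and $u$ colour vertices outside $R$, and that its base has $e$ edges not inside $R$. Since $G$ is typical and $k=\Omega(n^c)$,
\begin{equation}\label{eq:count}
\parbox{0.86\textwidth}{every placement $\rho$ of $R$ has $(1+o(1))n^vk^up^e$ extensions, and each vertex or colour outside $\rho(R)$ is used by an $O(n^{-c})$ proportion of them.}
\end{equation}
We shall split the elements into classes $Q_0,\ldots,Q_4$. In a \emph{labelled} pattern each edge has a label in $\{0,\ldots,4\}$, and an extension must send each edge not inside $R$ into the class named by its label.

\begin{lem}\label{lem:partition}
Suppose that $k\sim m/(3n)$. Fix $K$ and $0<\gamma<1/5$, and put $r=\lfloor\gamma kn\rfloor$, $\gamma_0=1-4\gamma$ and $\gamma_1=\cdots=\gamma_4=\gamma$. There is a partition $Q_0,\ldots,Q_4$ of the elements, with exactly $r$ slots and $3r$ edges in each of $Q_1,\ldots,Q_4$, such that~\eqref{eq:count} holds for all labelled patterns of order at most $K$, once the count is multiplied by $\gamma_j$ for each edge of label $j$ not inside $R$.
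\end{lem}

\begin{proof}
Assign the elements to classes independently. For $j\ge1$, an edge goes to $Q_j$ with probability $3r/m\sim\gamma$, and a slot goes there with probability $r/(kn)\sim\gamma$. Fix a placement with $N$ unlabelled extensions, and let $N_x$ of them map an edge not inside $R$ to the element $x$. The expected number of labelled extensions is as stated, and the class of $x$ affects this number by at most $N_x$.

We have $\sum_xN_x\le K^2N$. Also $N_x=O(n^{-c}N)$ by~\eqref{eq:count}, because $N_x=0$ unless $x$ has an end outside $\rho(R)$. Thus $\sum_xN_x^2=O(n^{-c}N^2)$, and by Azuma's inequality a deviation of $n^{-c/3}N$ has probability $n^{-\omega(1)}$. There are polynomially many placements, and the class sizes equal their expectations with probability at least $n^{-O(1)}$. So a suitable partition exists. The second part of~\eqref{eq:count} is inherited, since the labelled count is $\Omega(N)$.
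\end{proof}

In particular, every colour has $(1+o(1))\gamma_jn$ slots in $Q_j$. Call a random member of a finite set $\Omega$ \emph{almost uniform} if each outcome has probability $(1+o(1))/|\Omega|$.

\begin{lem}\label{lem:uniform}
Take the partition from Lemma~\ref{lem:partition}. Let $P$ be a labelled pattern of order at most $K$ with $a$-sparse base, and let $\xi$ be an almost uniform copy of $P$.
\begin{itemize}
\item[(i)] If $P$ is safe over $R$, then $\xi|_R$ is an almost uniform copy of $P[R]$. Conversely, a uniformly random extension of an almost uniform copy of $P[R]$ is an almost uniform copy of $P$.
\item[(ii)] The image of each edge of $P$ is almost uniform among the elements of its kind and class.
\item[(iii)] Any two distinct elements are both images of edges of $P$ with probability $O(n^{-c}/m)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because all placements have asymptotically the same number of extensions. Part (ii) is the case in which $R$ is an edge. For (iii), a given edge of $P$ is mapped to the first element with probability $O(1/m)$. The second element has an end that is not an end of the first, and this end is then used with conditional probability $O(n^{-c})$.
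\end{proof}

\subsection{Random permutations}

Let $\pi$ be chosen uniformly from the permutations of a finite set that preserve each block of a given partition. For a non-empty set $\mathcal A$ of such permutations, define
\[
d(\pi,\mathcal A)=\sup_{\alpha\ge0,\ \|\alpha\|_2=1}\ \min_{\pi'\in\mathcal A}\ \sum_{z:\,\pi(z)\ne\pi'(z)}\alpha_z .
\]

\begin{thm}[Talagrand~\cite{Talagrand} for one block; McDiarmid~\cite{McDiarmid}]\label{thm:tal}
For all $t\ge0$, we have $\pr(\pi\in\mathcal A)\,\pr(d(\pi,\mathcal A)\ge t)\le e^{-t^2/16}$.
\end{thm}

\begin{lem}\label{lem:perm}
Fix $K$ and $c>0$, and suppose that the ground set has at most $n^K$ points. Let $X=\sum_jf_j(\pi)$, where $0\le f_j=O(n^{-c})$ and $f_j$ depends only on the restriction of $\pi$ to a set $I_j$. Suppose that $1\le|I_j|\le K$, that each point lies in at most $K$ of the $I_j$, and that $\ex X=O(1)$. Then $|X-\ex X|\le n^{-c/3}$ with probability $1-n^{-\omega(1)}$.
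\end{lem}

\begin{proof}
Let $B=O(n^{-c})$ bound the $f_j$. Given $\pi$, put $\alpha_z=\sum_{j:z\in I_j}f_j(\pi)$. Then $\sum_z\alpha_z^2\le K^2BX(\pi)$, and $X(\pi)-X(\pi')\le\sum_{z:\pi(z)\ne\pi'(z)}\alpha_z$ for every $\pi'$. So Theorem~\ref{thm:tal} gives
\[
\pr(X\le s)\,\pr(X\ge t)\le\exp\left(-\frac{(t-s)^2}{16K^2Bt}\right)\qquad\text{for }0\le s<t.
\]
A median of $X$ is $O(1)$. Hence $X$ is within $n^{-c/3}/3$ of it with probability $1-\exp(-\Omega(n^{c/3}))$. As $X$ is polynomially bounded, $\ex X$ is eventually within $n^{-c/3}/2$ of this median.
\end{proof}

\section{Proof of Proposition~\ref{prop:exact}}\label{sec:exact}

Put $b=3n-6+3g$, and let $k$ be either $\lfloor m/b\rfloor$ or $\lceil m/b\rceil$. We shall find spanning triangulations $H_1,\ldots,H_k$ of $\Sigma$ in $G$ that are edge-disjoint if $kb\le m$, and that cover $G$ if $kb\ge m$. This proves the proposition. Colour $i$ stands for $H_i$, and using the slot $vi$ means putting $v$ into $H_i$.

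Take $\ell$ from Section~\ref{sec:blocks}, and put $q=3\ell+4$ and $D=40^4+1$. Fix $0<\gamma<1/5$ so small that
\begin{equation}\label{eq:gamma}
256Dq(2\ell+11)\gamma\le(1-4\gamma)/2 .
\end{equation}
Let $h$ be a large constant. Throughout this section, $C$ denotes a constant that may change from line to line and may depend on $a$, $\Sigma$ and $\gamma$, but \textbf{not on $h$}. Fix the partition from Lemma~\ref{lem:partition}, with $K$ larger than the order of every pattern below.

\subsection{Strings and toggles}

A \emph{core} is one of the following graphs, with two \emph{marked} triangles:
\begin{itemize}
\item $K_4$ or $J_\Sigma$, with two distinct faces marked;
\item $K_5$ on $z_1,\ldots,z_5$, with $z_1z_3z_5$ and $z_2z_4z_5$ marked. Its edges $z_1z_2$ and $z_3z_4$ are called \emph{optional}.
\end{itemize}
Deleting either optional edge from $K_5$ leaves a triangulation of the sphere in which both marked triangles are faces.

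A \emph{string} through a sequence of vertex-disjoint cores is the following pattern. Take two new ordered triangles, called \emph{ports}. Using tubes with $\ell$ new inner vertices, join the first port to the first marked triangle of the first core, the second marked triangle of each core to the first marked triangle of the next, and the last marked triangle to the second port. Then join one colour vertex to all these vertices. A \emph{plain string} is a tube on $h$ vertices, with its ends as ports, together with a colour vertex joined to all its vertices.

Once one optional edge is deleted from each $K_5$, the base of a string is the connected sum of its cores and tubes. It is therefore a triangulation, and its ports and the unmarked faces of its cores are faces.

A \emph{quadruple} $(vi,e_1,e_2,e_3)$ consists of a slot and three distinct edges, all in $Q_1\cup\cdots\cup Q_4$. Its \emph{type} is the sequence of their four classes. A \emph{task} is an element of $Q_0$, a colour or a quadruple. To each task we assign a pattern with a set $R$ of \emph{roots}.
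\begin{itemize}
\item For an edge of $Q_0$, take a string through one $K_4$, rooted at two vertices of the $K_4$.
\item For a slot of $Q_0$, take the same string, rooted at one vertex of the $K_4$ and at the colour vertex.
\item For a colour, take a string through $J_\Sigma$, rooted at the colour vertex.
\item For a quadruple $(vi,e_1,e_2,e_3)$, take the following pattern, called a \emph{toggle}. The graph on its roots is the subgraph of $\Gamma$ formed by the four elements, which may share vertices. Add a new $K_4$ on $x_1,x_2,x_3,y$ and the edges $vx_1,vx_2,vx_3$. Pass a string through this $K_4$, leaving $x_1x_2x_3$ unmarked and using the root $i$ as its colour vertex. For $j=1,2,3$, add a chain of length $\ell+1$ from $f_0=e_j$ to $f_{\ell+1}=vx_j$. Regard the $t$-th $K_5$ of each chain as a core with optional edges $f_{t-1}$ and $f_t$, and pass through it a string of its own, with a new colour vertex.
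\end{itemize}
In these patterns, edges inside $R$ are labelled by the classes of the corresponding elements, and all other edges have label $1$. The \emph{cost} of a copy of a rooted pattern is the set of images of the edges not inside $R$. For a task $d$, let $\xi_d$ be the random copy obtained by placing the roots on $d$ and taking a uniformly random extension. If the root edges can be oriented in several ways, we choose the placement uniformly.

A toggle has $q$ strings and two states.
\begin{itemize}
\item When it is \emph{off}, the $t$-th $K_5$ of each chain omits $f_{t-1}$. The strings then use each element of the cost exactly once, and nothing else.
\item When it is \emph{on}, the $t$-th $K_5$ omits $f_t$. The chains then use $e_1,e_2,e_3$ in place of $vx_1,vx_2,vx_3$, and we use the three released edges to insert $v$ into the face $x_1x_2x_3$ of colour $i$.
\end{itemize}
So switching a toggle on adds exactly its quadruple to the elements used. It changes neither the ports nor the surface triangulated by any string.

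Since every port will have to be connected later, we save ports by handling most toggles in groups. A \emph{list} is a sequence of $h$ quadruples of the same type and colour, no two of which share an element. It is \emph{good} if the $7h$ vertices of $G$ occurring in it are distinct. The pattern of a good list has the roots, the cores and the chains of its $h$ toggles. However, it has only $q$ strings, each passing through the $h$ corresponding cores. Its toggles can still be switched independently. All edges not inside the roots have label $0$, and we define the random copy $\xi_L$ for a good list $L$ as we did for tasks. By Euler's formula in the off state, the cost consists of $s$ slots and $3s-6q$ edges, where $s$ is a constant with
\begin{equation}\label{eq:s}
qh\le s\le q(2\ell+11)h .
\end{equation}
Plain strings have no roots, and all their edges have label $0$.

The base of each of these patterns is built from its roots by the attachments in Lemma~\ref{lem:attach}. For a toggle or a list, add $x_1,x_2,x_3,y$ by (i), the last $K_5$ of each chain by (ii), the rest of the chain by (iv), the ports by (i), and the tubes by (iii). The other patterns need only (i), (iii) and (v). The graph on the ordinary roots can itself be built from nothing by (i), and any one port can be built before everything else. Hence \emph{each pattern has an $a$-sparse base, and is safe over its roots and over each of its ports.}

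\subsection{Three claims}

We regard the image of a port as an ordered triangle of $G$ together with the colour of its string. Let $A$ and $B$ be vertex-disjoint ports of the same colour. A \emph{link} between them is a tube with ends $A$ and $B$ and with $2\ell+3$ inner vertices, all in that colour, whose new edges and slots lie in $Q_2$. A \emph{half-link} from $A$ is defined in the same way, but consists only of $A$ and the first $\ell+3$ inner vertices. Both are extensions of patterns with $a$-sparse bases that are safe over their roots.

For an element $x$, let $\lambda_x(A)$ be the probability that $x$ lies in the cost of a uniformly random half-link from $A$. For a copy $\xi$ and a task $d$, put
\[
\Lambda_x(\xi)=\sum_{A\text{ a port of }\xi}\lambda_x(A)
\qquad\text{and}\qquad
\phi_x(d)=\pr(x\in\cost(\xi_d))+\ex\Lambda_x(\xi_d).
\]
Every element of a cost has an end outside the placed roots. So, by Lemma~\ref{lem:partition}, the quantities $\lambda_x$, $\Lambda_x$, $\phi_x$ and $\pr(x\in\cost(\xi_L))$ are all $O(n^{-c})$.

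\begin{claim}\label{claim:ports}
Let $x$ be an element.
\begin{itemize}
\item[(i)] A uniformly random link between $A$ and $B$ has $x$ in its cost with probability at most $2\lambda_x(A)+2\lambda_x(B)$.
\item[(ii)] Let $\xi$ be an almost uniform copy of a plain string, or of the pattern of a task or a good list. Then $\ex\Lambda_x(\xi)\le C/m$. For the pattern of a task, also $\pr(x\in\cost(\xi))\le C/m$.
\end{itemize}
\end{claim}

Call a multiset $\cT$ of quadruples a \emph{template} if, for every $U\subseteq Q_1\cup Q_2$ consisting of $u\le r/3$ slots and $3u$ edges, some members of $\cT$ partition $(Q_1\cup\cdots\cup Q_4)\setminus U$.

\begin{claim}\label{claim:template}
There is a template $\cT_0$ in which every element lies in at most $257D$ members, and every slot of $Q_j$, for $1\le j\le4$, lies in exactly $D$ members of each type that starts with $j$.
\end{claim}

Put $\beta=256D\gamma s/(\gamma_0h)$. By~\eqref{eq:gamma} and~\eqref{eq:s}, we have $\beta\le1/2$.

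\begin{claim}\label{claim:spread}
There is a template $\cT$, some of whose members are grouped into good lists, such that the following hold for all distinct elements $x$ and $y$. Sums over $L$ run over these lists.
\begin{itemize}
\item[(i)] We have $\sum_{d\in Q_0\cup\cT}\phi_x(d)\le C$. The sum of $\phi_x(d)$ over all colours and all ungrouped members of $\cT$ is $o(1)$.
\item[(ii)] For $x\in Q_0$, the sum $\sum_L\pr(x\in\cost(\xi_L))$ is $\beta+o(1)$ if $x$ is a slot, and $\beta(1-2q/s)+o(1)$ if $x$ is an edge.
\item[(iii)] We have $\sum_L\pr(x,y\in\cost(\xi_L))=O(n^{-c/3})$.
\item[(iv)] We have $\sum_L\ex\Lambda_x(\xi_L)\le C/h$.
\end{itemize}
\end{claim}

We first construct the triangulations from these claims, and then prove the claims.

\subsection{Construction of the triangulations}

All toggles are off until Part 4.

\paragraph{Part 1 (covering most of $Q_0$):}
Define a weighted family whose points are the elements of $Q_0$ and the lists from Claim~\ref{claim:spread}. For each list $L$ and each outcome $\xi$ of $\xi_L$, include the set $\{L\}\cup\cost(\xi)$ with weight $\pr(\xi_L=\xi)$. Also include the cost of every copy of the plain string, and share a total weight of $(1-\beta)\gamma_0kn/h$ equally among these copies.

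A plain string has $h$ slots and $3h-6$ edges. By Lemma~\ref{lem:uniform}(ii), plain strings put weight $1-\beta+o(1)$ on each slot of $Q_0$, and weight $(1-\beta)(1-2/h)+o(1)$ on each edge of $Q_0$. By Claim~\ref{claim:spread}(ii) and~\eqref{eq:s}, the total weight at every point is therefore between $1-2/h-o(1)$ and $1+o(1)$. The weight at any pair of points is $O(n^{-c/3})$. For two elements this follows from Lemma~\ref{lem:uniform}(iii) and Claim~\ref{claim:spread}(iii), and for a list and an element it is the bound on $\pr(x\in\cost(\xi_L))$.

Let $\phi_x(L)$ be the sum of $\phi_x$ over the members of $L$. Apply Lemma~\ref{lem:nibble} with two functions for each element $x$, namely $\Lambda_x$ and the sum of $\phi_x$ over the points of a set. We obtain copies of plain strings and of list patterns, with pairwise disjoint costs. By Claims~\ref{claim:ports}(ii) and~\ref{claim:spread}(iv), their ports satisfy
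\begin{equation}\label{eq:ports}
\sum_A\lambda_x(A)\le C/h\qquad\text{for every }x.
\end{equation}
Moreover, by Claim~\ref{claim:spread}(i), the sum of $\phi_x$ over the uncovered points is at most $2C/h+o(1)$. Let $\cD$ consist of the uncovered elements of $Q_0$, the members of $\cT$ that have no toggle yet, and all the colours. Using Claim~\ref{claim:spread}(i) again, we get
\begin{equation}\label{eq:left}
\sum_{d\in\cD}\phi_x(d)\le C/h\qquad\text{for every }x.
\end{equation}

\paragraph{Part 2 (the remaining tasks):}
The patterns of tasks do not depend on $h$. So for large $h$, by~\eqref{eq:left}, Lemma~\ref{lem:greedy} applies to $(\xi_d)_{d\in\cD}$ with $\eta=C/h$ and the functions $\Lambda_x$. It gives a copy for each $d\in\cD$, with pairwise disjoint costs in $Q_1$. After increasing $C$, the bound~\eqref{eq:ports} holds for the sum over all ports created in Parts 1 and 2.

Now every element of $Q_0$ is used, no element is used twice, and every member of $\cT$ has a toggle. Since no slot is used twice, strings of the same colour are vertex-disjoint. In each colour, one string passes through $J_\Sigma$ and triangulates $\Sigma$, and all the others triangulate the sphere.

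\paragraph{Part 3 (linking):}
Order the strings of each colour arbitrarily. We want a link from the second port of each string to the first port of the next. By Claim~\ref{claim:ports}(i) and~\eqref{eq:ports}, Lemma~\ref{lem:greedy} applies to uniformly random links, again with $\eta=C/h$. It gives links with pairwise disjoint costs in $Q_2$. For each colour $i$, the strings and links of that colour form a connected sum of $\Sigma$ with spheres. Thus we have edge-disjoint triangulations $H_1,\ldots,H_k$ of $\Sigma$.

\paragraph{Part 4 (absorbing):}
The elements used so far form a set $Q_0\cup W$, where $W\subseteq Q_1\cup Q_2$. In Parts 2 and 3, the size of each cost does not depend on the outcome chosen. Summing the bounds $C/h$ over the $8r$ elements of $Q_1\cup Q_2$ therefore gives $|W|\le8rC/h\le r/3$ for large $h$.

Let $W$ contain $u$ slots and $u'$ edges. Adding up Euler's formula for $H_1,\ldots,H_k$ gives
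\[
m-12r+u'=3(kn-4r+u)+k(3g-6),\qquad\text{that is,}\qquad u'-3u=kb-m .
\]
Choose $U\subseteq Q_1\cup Q_2$ with the same slots as $W$ and exactly $3u$ edges, so that $U\supseteq W$ if $kb\le m$, and $U\subseteq W$ if $kb\ge m$. Take members of $\cT$ that partition $(Q_1\cup\cdots\cup Q_4)\setminus U$, and switch their toggles on.

Every slot is now used exactly once, so each $H_i$ is a spanning triangulation of $\Sigma$. If $kb\le m$, then no edge is used twice. If $kb\ge m$, then every edge is used. This proves the proposition, subject to the claims.

\subsection{Proofs of the claims}

\begin{proof}[Proof of Claim~\ref{claim:ports}]
(i) A link contains a half-link from $A$ and a half-link from $B$. These overlap in three consecutive vertices, so together they contain its whole cost. Given one of them, it remains to choose a tube with $\ell$ inner vertices. The counts in Lemma~\ref{lem:partition} are multiplicative. So each half-link occurs in a random link with at most $1+o(1)$ times its probability under the uniform distribution, and (i) follows.

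(ii) The pattern has at most $2q$ ports and is safe over each of them. By Lemma~\ref{lem:uniform}(i), each port of $\xi$ is almost uniform among the ports with the same labels. Adding a random half-link to it gives an almost uniform copy of the half-link pattern. By Lemma~\ref{lem:uniform}(ii), this copy uses $x$ with probability at most $C/m$, where $C$ depends only on $\ell$ and $\gamma$. The last assertion also follows from Lemma~\ref{lem:uniform}(ii), as the patterns of tasks do not depend on $h$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:template}]
Apply Theorem~\ref{thm:template} twice: with parameter $r$ to the slots, and with parameter $3r$ to the edges. In both cases take $Z$ from $Q_1\cup Q_2$ and $Y$ from $Q_3\cup Q_4$. Index the first set $X$ by $[3r]$, and the second by $[3r]\times[3]$. For each $j\in[3r]$, include every quadruple whose four elements are neighbours of $j$, $(j,1)$, $(j,2)$ and $(j,3)$, respectively. Also include $2r$ \emph{spare} quadruples that partition $Q_1\cup Q_2$. Each element now lies in at most $D$ members.

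Given $U$, at least $2r-4u\ge r-u$ spare quadruples avoid it. Take $r-u$ of them. This leaves exactly $r$ slots and $3r$ edges of $Q_1\cup Q_2$. The two matchings from Theorem~\ref{thm:template} partition these elements, together with $Q_3\cup Q_4$, into included quadruples. So we have a template.

Finally, for each of the $256$ types, choose $r$ disjoint quadruples of that type. Add at most $D$ copies of each, so that its slot lies in exactly $D$ members of that type.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:spread}]
The template $\cT_0$ has $256Dr$ members, with $(1+o(1))D\gamma n$ of each type and colour. Its degrees are bounded, so we can greedily group all but $O(1)$ members of each type and colour into lists. Let $\pi$ be a uniformly random permutation of $Q_1\cup\cdots\cup Q_4$ that preserves the kind and class of every element and the colour of every slot. Then $\cT=\pi(\cT_0)$ is a template. We keep the lists whose images are good and dissolve the others.

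We first compute expectations. Choose a list of a given type uniformly at random. Its colour is almost uniform, and given the colour, $\pi$ sends it to a uniformly random list of that type and colour. All degrees in $G$ are $O(np)$, so the image is good with probability $1-O(1/n)$. Condition on this event. Then the placed roots form an almost uniform copy of the graph on the roots, and $\xi_L$ is an almost uniform copy of the list pattern by Lemma~\ref{lem:uniform}(i).

There are $(1+o(1))256D\gamma kn/h$ lists in all. Also, $Q_0$ has $(1+o(1))\gamma_0kn$ slots and $(3+o(1))\gamma_0kn$ edges. So the expectations of the sums in (ii), (iii) and (iv) are as stated, by Lemma~\ref{lem:uniform}(ii), Lemma~\ref{lem:uniform}(iii) and Claim~\ref{claim:ports}(ii), respectively.

For (i), let $d$ be a uniformly random edge of $Q_0$, slot of $Q_0$, or colour. In each case $\xi_d$ is almost uniform, so $\ex\phi_x(d)\le C/m$ by Claim~\ref{claim:ports}(ii). Thus $Q_0$ contributes at most $C$, and the colours contribute at most $Ck/m=o(1)$.

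Next, let $d$ be the image under $\pi$ of a uniformly random member of $\cT_0$ of a given type. By Claim~\ref{claim:template}, $d$ is a uniformly random quadruple of that type. There are boundedly many ways in which its elements can share vertices. Conditional on any one of them, $\xi_d$ is an almost uniform copy of the corresponding toggle. Hence $\ex\phi_x(d)\le C/m$, and the expected contribution of $\cT$ is at most $C$.

The elements of $d$ share a vertex with probability $O(1/n)$. Given any value of $d$ for which they do not, the chosen member was left out of the lists with probability $O(1/n)$, and its list is dissolved with probability $O(1/n)$. So the ungrouped members have expected contribution $O(1/n)$.

Each of the sums that depend on $\pi$ has terms of size $O(n^{-c})$. Each term depends on the images of at most $4h$ elements, and each element affects at most $257Dh$ terms. By Lemma~\ref{lem:perm} and a union bound over $x$ and $y$, some choice of $\pi$ keeps all these sums within $n^{-c/3}$ of their expectations.
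\end{proof}

\section{Proof of Proposition~\ref{prop:approx}}\label{sec:approx}

We need planar graphs that are as dense as $a$-sparsity allows.

\begin{lem}\label{lem:planar}
For every $1<a<3$ there are $a$-sparse planar graphs with arbitrarily many vertices $v$ and at least $a(v-4)$ edges.
\end{lem}

\begin{proof}
Suppose first that $a\ge2$. Put $t_j=\lfloor ja\rfloor-\lfloor(j-1)a\rfloor\in\{2,3\}$, so that $|\sum_{j\in I}t_j-a|I||<1$ for every interval $I$. Start with isolated vertices $z_1,z_2,z_3$. For $4\le j\le v$, join a new vertex $z_j$ to $z_{j-1}$ and $z_{j-3}$, and also to $z_{j-2}$ if $t_j=3$. This graph is contained in a tube, so it is planar. It has at least $a(v-3)-1$ edges.

Given a set $U$ with $|U|\ge2$, charge each edge inside $U$ to its later end. Call $j$ \emph{full} if $z_{j-3},\ldots,z_j\in U$. Let $I$ be a maximal run of full indices together with the index $j$ just before it. Then $z_j\in U$, and either $j=3$ or $z_{j-3}\notin U$. So the total charge on $I$ is at most $\sum_{i\in I}t_i-1\le a|I|$. Every vertex outside these intervals has charge at most $2\le a$. The first two vertices of $U$ lie outside them and have total charge at most $1$. Hence $e(U)\le a(|U|-2)+1$.

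Now suppose that $a<2$. Put $\sigma=1-1/a<1/2$ and $t_j=\lfloor j/\sigma\rfloor-\lfloor(j-1)/\sigma\rfloor\ge2$. Start again with $z_1,z_2,z_3$. For $j=4,5,\ldots$, add a path of length $t_j$ from $z_{j-1}$ to $z_{j-3}$, and let $z_j$ be one of its new vertices. This graph is a subdivision of a subgraph of a tube, so it is planar. Put $\psi(U)=|U|-e(U)/a$. We must show that $\psi(U)\ge1+\sigma$ whenever $|U|\ge2$.

Now call $j$ \emph{full} if $U$ contains the whole $j$-th path. A full step adds $\sigma t_j-1$ to $\psi(U)$, so a run of full steps adds at least $-\sigma$. A step that is not full adds no more edges than vertices. It therefore adds at least $0$, and at least $\sigma$ if $z_j\in U$. If no step is full, then $U$ induces a forest and $\psi(U)\ge1+\sigma$.

Otherwise, let $j$ be the first full step. The part of $U$ created before it induces a forest that contains the non-adjacent vertices $z_{j-1}$ and $z_{j-3}$. This forest has at least three vertices or two components, so it contributes at least $1+2\sigma$. The first run loses at most $\sigma$, and every later run is compensated by the step just before it. Hence $\psi(U)\ge1+\sigma$. Finally, the whole vertex set has $\psi\le3+\sigma$, which gives the bound on the number of edges.
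\end{proof}

Take such a graph $H$, with $v$ vertices and $e\ge a(v-4)$ edges, and use $k=\lceil mv/(ne)\rceil$ colours. Let $P$ be the unlabelled pattern obtained by joining a colour vertex to all vertices of $H$. Share a total weight of $m/e$ equally among the copies of $P$, viewed as sets of elements. Applying~\eqref{eq:count} with $R$ an edge of $P$ shows that each element has weight $1+o(1)$, and that each pair of elements has weight $O(n^{-c})$.

For each vertex $z$ of $G$, consider the function that counts the edges of $G$ at $z$ used by a copy, divided by $np$. Its weighted sum is $1+o(1)$. By Lemma~\ref{lem:nibble}, there are disjoint copies that cover all but $o(np)$ edges at every vertex. The copies of $H$ in any one colour are vertex-disjoint, so their union is planar. The uncovered edges split into $o(np)$ matchings. Hence
\[
\theta(G)\le k+o(np)\le\left(\frac{v}{v-4}+o(1)\right)\frac{m}{an}.
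\]
The proposition follows, since $v$ can be arbitrarily large. \qed

\section{Proofs of Theorems~\ref{thm:main}--\ref{thm:dense}}\label{sec:theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:process}]
We may assume that $\eps<1/3$. Choose $a>3$ and $0<\eps'<1$ with $a(1/3-\eps)\le1-\eps'$. If $m=p\binom n2\ge n^{5/3+\eps}$, then $np^a\ge n^{\eps'}$. So a.a.s.\ all these graphs $G_m$ lie in the family $\mathcal G_n$ from Lemma~\ref{lem:typical}. For large $n$, every graph in $\mathcal G_n$ is $\Sigma$-tight, since an infinite sequence of exceptions would contradict Proposition~\ref{prop:exact}. This proves Theorem~\ref{thm:process}.

If $p\ge n^{-1/3+\eps}$, then a.a.s.\ $\sG(n,p)$ has at least $n^{5/3+\eps/2}$ edges. Given that it has $m$ edges, it is distributed as $G_m$. Theorem~\ref{thm:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A.a.s.\ the number of edges is $m\sim n^2p/2$, so Euler's bound gives $\theta_\Sigma\ge(1-o(1))np/6$. By a theorem of Norine, Seymour, Thomas and Wollan~\cite{NSTW}, every proper minor-closed class has at most $B^nn!$ graphs on $[n]$, for some constant $B\ge1$. We apply this to the graphs embeddable in $\Sigma$. For $p<1$, put $t=n\log(2Bn)/\log(1/p)$. The expected number of embeddable spanning subgraphs of $\sG(n,p)$ with at least $t$ edges is at most $(Bn)^np^t=2^{-n}$. Hence a.a.s.
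\[
\theta_\Sigma(\sG(n,p))\ge\frac mt\sim\frac{np}{2}\cdot\frac{\log(1/p)}{\log n}.
\]

For the upper bound, note that $\theta_\Sigma\le\theta$. By passing to subsequences, we may assume that $\log(1/p)/\log n\to\alpha\in[0,1]$. Suppose that $\alpha=1$. Since $np\to\infty$, a.a.s.\ $\sG(n,p)$ is a union of $\lceil m/(n-1)\rceil+1\sim np/2$ forests~\cite{GPS}, which suffices. If $\alpha<1$, fix any $1<a<3$ with $a\alpha<1$. Lemma~\ref{lem:typical} and Proposition~\ref{prop:approx} show, as in the previous proof, that a.a.s.\ $\theta\le(1+o(1))np/(2a)$. The result follows by letting $1/a$ decrease to $\max\{1/3,\alpha\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense} and Corollary~\ref{cor:Kn}]
If the theorem fails, then there is a sequence of counterexamples with $\eta\to0$, $K\to\infty$ and $n\to\infty$. Embedding one vertex at a time shows that condition (a) of Section~\ref{sec:tools} holds for every fixed $F$ and $R$. Condition (b) holds because $O(n^{v-1})$ extensions use any given vertex, while $p\ge p_0$. So the sequence is $4$-typical, which contradicts Proposition~\ref{prop:exact}. The corollary is the case $G=K_n$.
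\end{proof}

\end{document}
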